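\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Spherical Maximal Functions Under a Lower Ricci Bound]{Sharp $L^p$ Estimates for Spherical Maximal Functions Under Lower Bounds on Ricci Curvature and Injectivity Radius}
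\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Stein--Bourgain maximal theorem for geodesic spheres in the optimal range $p>\frac n{n-1}$, in every dimension $n\geq2$, with a constant controlled by lower bounds on the Ricci curvature and the injectivity radius. The same hypotheses give the $L^p\to L^q$ estimates for a single sphere in the interior of the optimal range. A bound on the metric in $C^{1,\alpha}$, $\alpha<1$, cannot replace the curvature hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This article concerns the averaging operators and the maximal function
\begin{equation}\label{E:ops}
\sA_rf(x):=r^{1-n}\int_{d(x,y)=r}f(y)\,d\mathcal H^{n-1}(y),\qquad \sM f:=\sup_{0<r\leq R}\sA_r|f|,
\end{equation}
on a complete smooth Riemannian manifold $(M,g)$ of dimension $n\geq2$. In $\R^n$, $\sM$ is bounded on $L^p$ exactly when $p>\frac n{n-1}$, by theorems of Stein \cite{Ste} for $n\geq3$ and Bourgain \cite{Bou} for $n=2$. Strichartz \cite{Str1} and Littman \cite{Lit} showed that $\sA_r$ maps $L^p$ to $L^q$ for $(\frac1p,\frac1q)$ in the triangle with vertices $(0,0)$, $(1,1)$, and $(\frac n{n+1},\frac1{n+1})$. We ask which geometric bounds on $M$ control these inequalities.

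For a fixed compact manifold and small $R$, the maximal theorem comes from the work of Sogge and Stein \cite{SS} when $n\geq3$, and of Sogge \cite{Sog} when $n=2$; see also \cite{MSS}. These proofs treat $\sA_r$ as a Fourier integral operator, and their constants involve a number of derivatives of $g$ which grows with $n$. For a single radius, the geometric method of Oberlin \cite{Obe} and Gressman \cite{Gre} needs few derivatives, but it requires a bound on the number of points in which $n$ spheres can meet. The corresponding question for waves is better understood. Smith \cite{Smi1,Smi2} and Tataru \cite{Tat} proved Strichartz and spectral cluster estimates for $C^{1,1}$ metrics, and Smith and Sogge \cite{SmSo} gave counterexamples below that regularity.

Here we obtain the full range of maximal estimates with no assumption on derivatives of the curvature, no upper bound on the curvature, and a lower bound on its trace only. We do not prove that $\sA_r$ smooths by $\frac{n-1}2$ derivatives. Instead, we use positivity to dominate it pointwise by operators built from plane waves. For $n=2$, we combine this with the multilinear Kakeya inequality, through the broad--narrow argument of Bourgain and Guth \cite{BG}.

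The main theorem is stated below, and a local version for rough phase functions is stated in Section \ref{S:Reform}. Sections \ref{S:Overview} and \ref{S:Outline} describe the method and the order of the proof.

\begin{theorem}\label{T:Main}
Let $n\geq2$, $\Lambda\geq0$, and $0<R<i_0<\infty$. Suppose that
\begin{equation}\label{E:hyp}
\Ric\geq-\Lambda g,\qquad \inj(M)\geq i_0.
\end{equation}
Then $\sM$ is bounded on $L^p(M)$ if and only if $p>\frac n{n-1}$, and in that case
\begin{equation}\label{E:max}
\|\sM f\|_{L^p(M)}\leq C(n,p,\Lambda,i_0,R)\|f\|_{L^p(M)},\qquad f\in C_c(M).
\end{equation}
If $(\frac1p,\frac1q)$ lies in the interior of the triangle with vertices $(0,0)$, $(1,1)$, $(\frac n{n+1},\frac1{n+1})$, then for $0<r\leq R$,
\begin{equation}\label{E:improve}
\|\sA_rf\|_{L^q(M)}\leq C(n,p,q,\Lambda,i_0,R)\,r^{\frac nq-\frac np}\|f\|_{L^p(M)}.
\end{equation}
\end{theorem}

\begin{remark}
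Under \eqref{E:hyp}, Lemma \ref{L:Jacobi} shows that $\sA_r|f|(x)$ is comparable to the mean of $|f|$ over the sphere, and also to $\int_{|\omega|=1}|f(\exp_xr\omega)|\,d\omega$. Thus the theorem holds for each of the usual normalizations.
\end{remark}

\begin{remark}
The curvature hypothesis cannot be replaced by an upper bound, even together with a $C^{1,\alpha}$ bound on $g$. In Proposition \ref{P:example}, we construct metrics of nonpositive curvature which tend to the Euclidean metric in $C^{1,\alpha}_{loc}$ for all $\alpha<1$, while the norm of $\sM$ tends to infinity for every $p<\infty$.
\end{remark}

\begin{remark}
Our argument loses an arbitrarily small power of the frequency. It therefore gives neither a restricted weak type estimate at $p=\frac n{n-1}$ nor \eqref{E:improve} on the two lower edges of the triangle. The injectivity radius is used essentially in the proof, and we make no claim that this hypothesis is necessary.
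\end{remark}

\section{Reformulation}\label{S:Reform}

We first record two known results. The first is due to Anderson and Cheeger; see \cite[Section 1.2]{Heb} for the statement without compactness. Write $B_s$ for the Euclidean ball of radius $s$ about the origin.

\begin{theorem}[\cite{AC}]\label{T:AC}
Assume \eqref{E:hyp}, and let $0<\alpha<1$. There are $r_0,C>0$, depending only on $n,\Lambda,i_0,\alpha$, such that every point of $M$ is the center of a harmonic chart $\Psi:B_{r_0}\to M$ in which $\frac12I\leq(g_{ij})\leq2I$ and $\|g_{ij}\|_{C^\alpha}\leq C$.
\end{theorem}

The second is Guth's version, for Lipschitz curves, of the multilinear Kakeya inequality of Bennett, Carbery, and Tao \cite{BCT}. The weights below are obtained by repeating curves.

\begin{theorem}[\cite{Gut}]\label{T:Guth}
For each $\epsilon>0$ there is $\delta>0$ with the following property. For $i=1,2,3$, let $\mathcal G_i$ be a finite family of $\delta$-Lipschitz graphs over the $i$-th axis of $\R^3$, with weights $w_\Gamma\geq0$. Let $N(\Gamma)$ be the unit neighborhood of $\Gamma$. Then on any cube $Q$ of side $S\geq1$,
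$$
\int_Q\prod_{i=1}^3\Big(\sum_{\Gamma\in\mathcal G_i}w_\Gamma\mathbf 1_{N(\Gamma)}\Big)^{\frac12}\leq C_\epsilon S^\epsilon\prod_{i=1}^3\Big(\sum_{\Gamma\in\mathcal G_i}w_\Gamma\Big)^{\frac12}.
$$
\end{theorem}

The next definition lists the properties of the distance function that we use.

\begin{definition}\label{D:adm}
A function $\Phi\in C^1(B_2\times B_2)$ is \emph{$(\alpha,L)$-admissible} if the following hold.
\begin{enumerate}[(a)]
\item $\|\nabla\Phi\|_{C^\alpha}\leq L$.
\item There are symmetric matrices $L^{-1}I\leq a(x),\tilde a(y)\leq LI$, with $C^\alpha$ norms at most $L$, such that $a(x)\nabla_x\Phi\cdot\nabla_x\Phi=\tilde a(y)\nabla_y\Phi\cdot\nabla_y\Phi=1$.
\item $|y-y'|\leq L\big(|\Phi(x,y)-\Phi(x,y')|+|\nabla_x\Phi(x,y)-\nabla_x\Phi(x,y')|\big)$, and likewise with the roles of the two variables exchanged.
\item For $x,y\in B_{3/2}$ there is a $C^1$ curve $\gamma:[-\frac1L,\frac1L]\to B_2$, with $\gamma(0)=x$ and $\dot\gamma=a(\gamma)\nabla_x\Phi(\gamma,y)$, along which $\nabla_y\Phi(\gamma,y)$ is constant.
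\end{enumerate}
\end{definition}

Fix $b\in C_c^\infty(B_1)$ with $0\leq b\leq1$ and $b=1$ on $B_{1/2}$. For $x\in B_1$ and $r\in\R$, set
$$
\sR_rf(x):=\int f(y)b(y)\,\delta(\Phi(x,y)-r)\,dy.
$$

\begin{theorem}\label{T:Local}
Let $0<\epsilon\leq\frac14$, and let $\Phi$ be $(1-\epsilon,L)$-admissible. There are a dyadic number $h_0$, a positive measure $\nu$ on $\R$ of mass at most $2$, and an even function $m\in C_c^\infty(\R^n\setminus\{0\})$, all depending only on $n,\epsilon,L$, with the following property.

For dyadic $h<h_0$ there are linear operators $T_h$, sending $f|_{B_1}$ to a function on $B_1\times\R$, such that for continuous $f\geq0$,
\begin{equation}\label{E:dom}
\sR_rf(x)\leq C\int_{B_1}f+\sum_{h<h_0}\int|T_hf(x,r-s)|\,d\nu(s).
\end{equation}
With $T_h^*f:=\sup_r|T_hf(\cdot,r)|$, and with $P_h$ the Fourier multiplier $m(h\,\cdot)$,
\begin{gather}
\label{E:size}T_h^*f\leq Ch^{-1}\int_{B_1}|f|,\qquad T_h^*(f-P_hf)\leq Ch^n\int_{\R^n}\frac{|f(y)|\,dy}{(1+|y|)^{n+1}},\\
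\label{E:L2}\sup_r\|T_hf(\cdot,r)\|_2+h^{\frac12}\|T_h^*f\|_2\leq Ch^{(n-1)(\frac12-\epsilon)}\|f\|_2.
\end{gather}
Finally, there is an absolute constant $c_0>0$ such that, if $n=2$ and $\epsilon\leq c_0$,
\begin{equation}\label{E:L3}
\|T_h^*\mathbf 1_E\|_3\leq Ch^{c_0}|E|^{\frac13},\qquad E\subset B_1.
\end{equation}
The constants $C$ depend only on $n,\epsilon,L$.
\end{theorem}

\begin{proposition}\label{P:reduction}
Theorem \ref{T:Local} implies \eqref{E:max} and \eqref{E:improve}.
\end{proposition}

This proposition is proved in Section \ref{S:Scaling}.

\section{Overview}\label{S:Overview}

The hypotheses \eqref{E:hyp} make $d$ of class $C^{1,\alpha}$ off the diagonal for every $\alpha<1$, and make the exponential map bi-Lipschitz. That much regularity does not suffice for stationary phase. For instance, the graphs of $|t|^2+c\lambda^{-2}\cos(\lambda|t|^2)$ over the unit ball of $\R^{n-1}$ have uniformly pinched curvature when $c$ is small. The Fourier transform of a smooth density on them nevertheless has size $\lambda^{-1}$ at $(0,\lambda)$ when $n\geq4$, rather than $\lambda^{-(n-1)/2}$.

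We decompose $\sR_rf$ according to its frequency $h^{-1}$ in $r$. In each piece we replace $\Phi$ by its linear Taylor polynomial on cubes of side slightly less than $h^{1/2}$. This is essentially the scale of the wave packets in \cite{SSS,Smi1}. The resulting operator $T_h$ is a sum of plane waves on each cube, so Plancherel's theorem estimates it. The error need not be smoothing, but its kernel is at most $Ch^\epsilon$ times an average of the positive kernels of the $\sR_s$. The sum of all the errors can therefore be absorbed, pointwise, into the quantity being estimated.

When $n\geq3$, the $L^2$ bound has enough decay to finish the proof. When $n=2$ it has none, and we need a gain for some $p>2$. On each space-time cube we remove the two short arcs of directions carrying the most energy. These arcs contribute little in $L^\infty$. The remaining energy is controlled by three transversal families of light rays, to which Theorem \ref{T:Guth} applies. Trilinear estimates were used for local smoothing in the Euclidean plane by Lee and Vargas \cite{LV}.

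\section{Outline}\label{S:Outline}

In Section \ref{S:Geometry}, we show that the rescaled distance function is admissible. Section \ref{S:Necessary} contains the examples. In Section \ref{S:Scaling}, we sum over charts and dyadic radii to prove Proposition \ref{P:reduction}. Theorem \ref{T:Local} then comes down to three statements:
\begin{enumerate}[\hspace{1pc}(I)]
\item There are operators $T_h$ satisfying \eqref{E:dom} and \eqref{E:size}.
\item They satisfy the $L^2$ estimate \eqref{E:L2}.
\item When $n=2$, they satisfy the restricted $L^3$ estimate \eqref{E:L3}.
\end{enumerate}
These are proved in Sections \ref{S:Decomposition}, \ref{S:L2}, and \ref{S:Surfaces}, respectively.

\section{Notation}\label{S:Notation}

We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. On $M$, the constant may depend on $n,\Lambda,i_0,R$ and the exponents in use. In Sections \ref{S:Decomposition}--\ref{S:Surfaces}, it may depend on $n,\epsilon,L$. For a function $\psi$ on $\R$, we put $\psi_h:=h^{-1}\psi(\cdot/h)$. A family of points is \emph{$\rho$-sparse} if each ball of radius $\rho$ contains $O(1)$ of its members, counted with multiplicity.

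\section{Geometric Lemmas}\label{S:Geometry}

Let $R_1:=\frac12(R+i_0)$. The Laplacian bound in the next lemma is from \cite{AC}, and the Jacobi field bounds go back to Brocks and to Dai and Wei (see \cite{DW}). We include a proof.

\begin{lemma}\label{L:Jacobi}
Assume \eqref{E:hyp}. The differential of $\exp_x$ and its inverse are $O(1)$ on the ball of radius $R_1$. Moreover, $|\Delta_yd(x,y)|\lesssim d(x,y)^{-1}$ whenever $0<d(x,y)\leq R_1$.
\end{lemma}

\begin{proof}
We work in a parallel orthonormal frame normal to a unit speed geodesic. Let $J$ be the matrix solution of the Jacobi equation with $J(0)=0$ and $J'(0)=I$. We must show that
$$
\|J(t)\|\lesssim t,\qquad\|J(t)^{-1}\|\lesssim t^{-1},\qquad|\tr J'J^{-1}(t)|\lesssim t^{-1},\qquad0<t\leq R_1.
$$
Let $\tau:=\frac12(i_0-R_1)$, and let $Y$ be a matrix solution with $Y(-\tau)=0$ and $Y'(-\tau)$ invertible. The interval $(-\tau,R_1+\tau)$ has length $i_0$, so $Y$ is invertible there, and we may normalize $Y(0)=I$. The matrix $U:=Y'Y^{-1}$ is symmetric. By the Riccati equation, its trace $u$ satisfies
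\begin{equation}\label{E:Riccati}
u'\leq\Lambda-\tr U^2\leq\Lambda-\tfrac{u^2}{n-1}.
\end{equation}
If $u$ were large and positive at a point of $[0,R_1]$, it would blow up backward in time less than $\tau$. If it were large and negative, it would blow up forward in time less than $\tau$. Thus $|u|\lesssim1$ on $[0,R_1]$. Integrating \eqref{E:Riccati} gives $\int_0^{R_1}\tr U^2\lesssim1$, so $Y$ and $Y^{-1}$ are bounded on $[0,R_1]$ by Gronwall's inequality.

Set $V(t):=\int_0^tY^{-1}Y^{-T}$. This is a positive matrix comparable to $tI$. Since $U$ is symmetric, differentiation shows that $YV$ solves the Jacobi equation, with the initial data of $J$. Hence
$$
J=YV,\qquad J'J^{-1}=U+Y^{-T}V^{-1}Y^{-1},
$$
and the three bounds follow.
\end{proof}

Fix $\alpha\in(0,1)$ and two charts $\Psi,\tilde\Psi$ from Theorem \ref{T:AC}. We write $d(x,y)$ for $d(\Psi x,\tilde\Psi y)$. Let $\ell_j:=c_12^{-j}$ for $j\geq0$, where $c_1>0$ is a small constant.

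\begin{definition}
A \emph{patch of level $j$} is a pair $x_0,y_0\in\frac{\ell_j}{2n}\Z^n$ for which there exist $x,y\in B_{r_0/2}$ with $|x-x_0|,|y-y_0|<\frac12\ell_j$ and $2^{-j-1}R<d(x,y)\leq2^{-j}R$.
\end{definition}

We choose $c_1$ so small that the balls of radius $4\ell_j$ about $x_0$ and $y_0$ lie in $B_{3r_0/4}$, and that $2^{-j-2}R\leq d\leq2^{-j}R_1$ on their product. A metric ball of radius $O(2^{-j})$ has volume $O(2^{-jn})$. So, for each $j$, a given $x_0$ or $y_0$ occurs in $O(1)$ patches.

\begin{lemma}\label{L:adm}
There is $L\lesssim1$ such that, for every patch, the function
$$
\Phi(x,y):=\ell_j^{-1}d(x_0+\ell_jx,y_0+\ell_jy)
$$
is $(\alpha,L)$-admissible.
\end{lemma}

\begin{proof}
Property (b) is the eikonal equation, with $a$ and $\tilde a$ the rescaled inverse metrics.

In harmonic coordinates $\Delta=g^{ik}\partial_i\partial_k$. By Lemma \ref{L:Jacobi}, both $\Phi(x,\cdot)$ and $\tilde a^{ik}\partial_i\partial_k\Phi(x,\cdot)$ are $O(1)$ on $B_4$. The interior $W^{2,s}$ estimate for uniformly elliptic operators with uniformly continuous coefficients \cite[Theorem 9.11]{GT}, with $s=\frac n{1-\alpha}$, and Morrey's inequality bound $\nabla_y\Phi(x,\cdot)$ in $C^\alpha(B_2)$. Since $\grad_yd=-\exp_y^{-1}(x)/d$, Lemma \ref{L:Jacobi} also shows that $\nabla_y\Phi$ is Lipschitz in $x$. The same argument applies to $\nabla_x\Phi$, which proves (a).

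Property (c) follows from the identity $y=\exp_x(-d\,\grad_xd)$ and the Lipschitz bound for $\exp_x$. For (d), take the geodesic from $y$ through $x$.
\end{proof}

\section{Necessary Conditions}\label{S:Necessary}

By monotone convergence, we may test the inequalities on indicators of open sets. The coarea formula shows that if $d(x,\cdot)$ maps $E$ into $[r-\delta,r+\delta]\subset(0,R]$, then
\begin{equation}\label{E:coarea}
\sM\mathbf 1_E(x)\geq(r+\delta)^{1-n}\frac{|E|}{2\delta}.
\end{equation}
The first two examples are the classical ones.

\medskip
\textit{Necessity of $p>\frac n{n-1}$}: Let $E=B(z,\delta)$. By \eqref{E:coarea}, $\sM\mathbf 1_E(x)\gtrsim(\delta/d(x,z))^{n-1}$ for $2\delta\leq d(x,z)\leq\frac R2$. If $p\leq\frac n{n-1}$, it follows that $\|\sM\mathbf 1_E\|_p^p\gtrsim|E|\log\frac1\delta$.

\medskip
\textit{Necessity of the lower edges of the triangle}: Fix $r$, and take the same $E$. The function $\sA_r\mathbf 1_E$ has integral comparable to $\delta^n$ and is supported in a set of measure $O(\delta)$. Its $L^q$ norm is thus at least a constant times $\delta^{n-1+1/q}$, which forces $\frac np\leq n-1+\frac1q$. Since $\sA_r$ is symmetric, duality gives $q\leq np$.

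\medskip
\textit{Necessity of a lower curvature bound}: As in \cite{SmSo}, we concentrate curvature along one geodesic, but here the curvature is negative.

\begin{proposition}\label{P:example}
There are complete smooth metrics $g_s$ on $\R^n$, with nonpositive sectional curvature and infinite injectivity radius, such that the following hold as $s\to0$. The metrics tend to the Euclidean one in $C^{1,\alpha}_{loc}$ for every $\alpha<1$. With $R=1$, the norm of $\sM$ on $L^p$ tends to infinity for every $p<\infty$.
\end{proposition}

\begin{proof}
Implicit constants in this proof are independent of $s$. Let $k:=\log^2\frac1s$, and for $(z,t)\in\R^{n-1}\times\R$ put
$$
g_s:=|dz|^2+w(z)^2dt^2,\qquad w(z):=1+k^2s\big(\sqrt{s^2+|z|^2}-s\big).
$$
The convergence follows from $|\nabla w|\leq k^2s$ and $0\leq D^2w\leq k^2I$. Every tangent $2$-plane has an orthonormal basis $e,e'$ with $e'\perp\partial_t$. By the warped product formula \cite{BO}, its curvature is
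$$
-\langle e,w^{-1}\partial_t\rangle^2\,\frac{D^2w(e',e')}{w}\leq0.
$$
Thus $g_s$ is a Cartan--Hadamard metric. The tube $\{|z|\leq s\}$ is convex, being a neighborhood of the geodesic $\{z=0\}$. In this tube, $w=1+o(1)$ and $D^2w\geq2^{-3/2}k^2I$.

Let $X$ and $Y$ be the Euclidean balls of radius $s$ about $x_0=(0,0)$ and $y_0=(0,\frac12)$. A geodesic from $X$ to $Y$ stays in the tube and has length $\frac12+o(1)$. Since $w^2\dot t$ is constant along it, $w\dot t=1+o(1)$. Every plane containing its tangent therefore has curvature at most $-k^2/9$. The mixed Hessian of $d$ has norm $\|J(d)^{-1}\|$, with $J$ as in Lemma \ref{L:Jacobi}. By Rauch's theorem, this is at most $\delta:=e^{-k/7}$ for small $s$. Consequently,
$$
|d(x,y)-d(x,y_0)-d(x_0,y)+d(x_0,y_0)|\leq\delta\quad\text{on }X\times Y.
$$
By pigeonholing, there is an open set $E\subset Y$ with $|E|\approx s^{n-1}\delta$ on which $d(x_0,\cdot)$ varies by at most $2\delta$. For each $x\in X$, $d(x,\cdot)$ then varies by at most $4\delta$ on $E$. So \eqref{E:coarea} gives $\sM\mathbf 1_E\gtrsim s^{n-1}$ on $X$, and
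$$
\|\sM\mathbf 1_E\|_p\gtrsim s^{n-1}(s/\delta)^{\frac1p}\|\mathbf 1_E\|_p.
$$
As $\delta$ tends to zero faster than any power of $s$, the proof is complete.
\end{proof}

\section{Scaling and Summation}\label{S:Scaling}

\begin{proof}[Proof of Proposition \ref{P:reduction}]
Let $\epsilon>0$ be small, depending on the exponents, and let $\alpha=1-\epsilon$. Center charts at the points of a maximal $\frac{r_0}{10}$-separated subset of $M$. The images of $B_{r_0/4}$ cover $M$. By the Bishop--Gromov inequality, each chart lies within distance $R$ of $O(1)$ others. It therefore suffices to consider $x\in\Psi(B_{r_0/2})$ and continuous $f\geq0$ supported in $\tilde\Psi(B_{r_0/2})$, for one pair of charts. We regard $f$ as a function on $\R^n$.

For a patch $\pi=(x_0,y_0)$ of level $j$, put $f_\pi:=f(y_0+\ell_j\,\cdot)$ and $x_\pi:=(x-x_0)/\ell_j$. Let $\sR_r^\pi$ and $T_h^\pi$ be the operators attached to the phase in Lemma \ref{L:adm}. If $2^{-j-1}R<r\leq2^{-j}R$, then
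\begin{equation}\label{E:patch}
\sA_rf(x)\lesssim\sum_\pi\sR^\pi_{r/\ell_j}f_\pi(x_\pi),
\end{equation}
where the sum is over the $O(1)$ patches of level $j$ with $x_\pi\in B_1$.

\medskip
\textit{The maximal estimate.} Taking suprema over patches of all levels with $x_\pi\in B_1$, define
$$
\sT_hf(x):=\sup_\pi(T_h^\pi)^*f_\pi(x_\pi),\qquad\sN f(x):=\sup_\pi\int\frac{|f_\pi(y)|\,dy}{(1+|y|)^{n+1}}.
$$
The last integral is at most a constant times the mean, over $B(y_0,\ell_j)$, of the Euclidean Hardy--Littlewood maximal function of $f$. That ball lies within Riemannian distance $O(\ell_j)$ of $x$. So $\sN$ is dominated by the composition of the Euclidean and the local Riemannian Hardy--Littlewood operators, and it is bounded on $L^s$ for $s>1$.

By \eqref{E:patch}, \eqref{E:dom}, and \eqref{E:size},
\begin{equation}\label{E:sum}
\sM f\lesssim\sN f+\sum_{h<h_0}\sT_hf,\qquad\sT_hf\lesssim h^{-1}\sN f.
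\end{equation}
Suppose that $2\leq s<\infty$, and that each $(T_h^\pi)^*$ has norm at most $A$ on $L^s$. At level $j$, the second part of \eqref{E:size} lets us replace $f$ by $P_{h\ell_j}f$. Bounding the supremum over patches by an $\ell^s$ sum, we get
\begin{equation}\label{E:LP}
\|\sT_hf\|_s\lesssim h^n\|\sN f\|_s+A\Big(\sum_j\|P_{h\ell_j}f\|_s^s\Big)^{\frac1s}\lesssim(h^n+A)\|f\|_s.
\end{equation}
The last step follows by interpolating between $s=2$ and $s=\infty$.

Let $n\geq3$ and $\frac n{n-1}<p<2$. By \eqref{E:L2} and \eqref{E:LP}, $\sT_h$ has norm $O(h^{\frac{n-2}2-(n-1)\epsilon})$ on $L^2$. By \eqref{E:sum}, it has norm $O(h^{-1})$ on $L^s$ for $s>1$. Interpolation gives a bound $O(h^\sigma)$ on $L^p$, where $\sigma\to\frac n{p'}-1>0$ as $s\to1$ and $\epsilon\to0$.

Let $n=2$ and $\frac1p=\frac{1-\vartheta}2+\frac\vartheta3$, with $0<\vartheta<1$. Real interpolation between \eqref{E:L2} and \eqref{E:L3} shows that \eqref{E:LP} applies with $s=p$ and $A\lesssim h^{\vartheta c_0-(1-\vartheta)\epsilon}$. This exponent is positive for small $\epsilon$.

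In both cases the series in \eqref{E:sum} converges in $L^p$. Since $\sM$ is bounded on $L^\infty$, \eqref{E:max} follows for all $p>\frac n{n-1}$.

\medskip
\textit{The $L^p\to L^q$ estimate.} Let $\frac{n+1}n<p<2$. Interpolating \eqref{E:size} with \eqref{E:L2} gives
$$
\sup_r\|T_hf(\cdot,r)\|_{p'}\lesssim h^{\frac{n+1}{p'}-1-(n-1)\epsilon}\|f\|_p.
$$
The exponent is positive for small $\epsilon$. By \eqref{E:dom} and Minkowski's inequality, $\sR_r:L^p\to L^{p'}$ is bounded uniformly in $r$. Rescaling and summing in \eqref{E:patch} proves \eqref{E:improve} for $q=p'$. The symmetric operator $\sA_r$ is uniformly bounded on $L^\infty$, and hence on $L^1$. Interpolation gives the interior of the triangle.
\end{proof}

\section{Decomposition}\label{S:Decomposition}

From now on $\Phi$ is $(1-\epsilon,L)$-admissible. Choose a Schwartz function $\varphi$ on $\R$ with $\hat\varphi=1$ on $[-1,1]$ and $\hat\varphi=0$ off $[-2,2]$. Let $\psi:=\varphi-\varphi_2$, so that $\hat\psi$ is supported in $\{\frac12\leq|\lambda|\leq2\}$. Let $\omega(s):=(1+|s|)^{-2}$. For small dyadic $h$, set
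$$
\rho:=h^{\frac12+\epsilon},\qquad\text{so that}\qquad\rho^{2-\epsilon}\leq h^{1+\epsilon},\quad\rho\leq h/\rho\leq h^{\frac14}.
$$

The letters $u,v$ will denote points of $\rho\Z^n\cap B_{3/2}$. Let $Q_u$ be the half-open cube of side $\rho$ centered at $u$. Let $\chi_v:=\chi((\cdot-v)/\rho)$, where $\chi\geq0$ is smooth and compactly supported and its integer translates sum to $1$. Write $f_v:=\chi_vbf$, and
\begin{gather*}
\xi_{uv}:=\nabla_x\Phi(u,v),\qquad\eta_{uv}:=\nabla_y\Phi(u,v),\\
\Phi_{uv}(x,y):=\Phi(u,v)+\xi_{uv}\cdot(x-u)+\eta_{uv}\cdot(y-v).
\end{gather*}
Define the plane waves
\begin{equation}\label{E:wave}
W_{uv}(x,r):=\int\psi_h(r-\Phi_{uv}(x,y))f_v(y)\,dy=\int e^{i\lambda(r-\xi_{uv}\cdot x)}c_{uv}(\lambda)\,d\lambda,
\end{equation}
where $|c_{uv}(\lambda)|=\frac1{2\pi}|\hat\psi(h\lambda)\hat f_v(\lambda\eta_{uv})|$.

Partition $\R$ into intervals $I$ of length $\rho$. For a cube $K=Q_u\times I$, set
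$$
V(K):=\{v:\dist(\Phi(u,v),I)\leq C_0\rho\},\qquad T_hf:=\sum_{v\in V(K)}W_{uv}\quad\text{on }K.
$$
Here $C_0$ is chosen so that $|r-\Phi(x,y)|\geq\rho$ whenever $(x,r)\in K$, $v\notin V(K)$, and $\chi_v(y)\neq0$.

\begin{lemma}\label{L:dom}
If $h_0$ is small enough, then \eqref{E:dom} holds.
\end{lemma}

\begin{proof}
Fix $x$, and let $F(r):=\sR_rf(x)$. Since $\Phi(x,\cdot)$ is a $C^1$ submersion, $F$ is continuous, nonnegative, and compactly supported. Thus
$$
F=\varphi_{h_0}*F+\sum_{h<h_0}\psi_h*F,\qquad\psi_h*F(r)=\sum_v\int\psi_h(r-\Phi(x,y))f_v(y)\,dy.
$$
Let $(x,r)\in K$ and $\chi_v(y)\neq0$. By (a), $|\Phi-\Phi_{uv}|\lesssim\rho^{2-\epsilon}\leq h^{1+\epsilon}$ at $(x,y)$, so
$$
|\psi_h(r-\Phi)-\psi_h(r-\Phi_{uv})|\lesssim h^\epsilon\omega_h(r-\Phi).
$$
If $v\notin V(K)$, then $|\psi_h(r-\Phi)|\lesssim\frac h\rho\,\omega_h(r-\Phi)\leq h^\epsilon\omega_h(r-\Phi)$. Because $f\geq0$, summing over $v$ yields
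$$
|\psi_h*F(r)-T_hf(x,r)|\leq Ch^\epsilon\,\omega_h*F(r).
$$
Let $\kappa:=C\sum_{h<h_0}h^\epsilon\omega_h$, and choose $h_0$ so that $\|\kappa\|_1\leq\frac12$. Then
$$
F\leq G+\kappa*F,\qquad G:=\|\varphi_{h_0}\|_\infty\int_{B_1}f+\sum_{h<h_0}|T_hf(x,\cdot)|.
$$
Since $F$ is bounded, iteration gives $F\leq\nu*G$, where $\nu:=\delta_0+\kappa+\kappa*\kappa+\cdots$ has mass at most $2$.
\end{proof}

\begin{lemma}
The estimates \eqref{E:size} hold.
\end{lemma}

\begin{proof}
The first follows from $|\psi_h|\lesssim h^{-1}$. For the second, note that $|h\lambda\eta_{uv}|\approx1$ on the support of $c_{uv}$, by (b). Choose $m=1$ on so large an annulus that $|\zeta+\lambda\eta_{uv}|\gtrsim h^{-1}$ whenever $m(h\zeta)\neq1$. The Fourier transform of $\chi_vb$ and its derivatives are $O_N((1+\rho|\zeta|)^{-N})$, and $\rho/h\geq h^{-1/4}$. Therefore
$$
\big|(1-P_h)\big(\chi_vb\,e^{-i\lambda\eta_{uv}\cdot y}\big)\big|\lesssim_Nh^N(1+|y|)^{-n-1}
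$$
for every $N$. Pair this with $f$, integrate over $|\lambda|\leq2/h$, and sum over the $O(\rho^{-n})$ points $v$.
\end{proof}

\section{The $L^2$ bound}\label{S:L2}

Put $D:=(h/\rho)^{n-1}$ and $e_{uv}:=\|c_{uv}\|_2^2$. By (b) and (c), for fixed $K$ the vectors $\xi_{uv}$, $v\in V(K)$, form a $\rho$-sparse family on an ellipsoid of bounded eccentricity. For fixed $v$ and $I$, the same is true of the vectors $\eta_{uv}$ with $v\in V(Q_u\times I)$.

\begin{lemma}\label{L:Bessel}
Fix $v$, and let $\{\eta_{uv}\}_{u\in U}$ be $\rho$-sparse. Then
\begin{equation}\label{E:analysis}
\sum_{u\in U}e_{uv}\lesssim D\|f_v\|_2^2.
\end{equation}
Next, fix $K=Q_u\times I$ and $V\subset V(K)$. Let $W_V:=\sum_{v\in V}W_{uv}$ and $e(V):=\sum_{v\in V}e_{uv}$. Then
\begin{equation}\label{E:synthesis}
\sup_r\int_{Q_u}|W_V|^2dx\lesssim De(V),\qquad\int_{Q_u}\sup_{r\in I}|W_V|^2dx\lesssim\frac\rho hDe(V).
\end{equation}
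If $n=2$, then also
\begin{equation}\label{E:Strichartz}
\int_{Q_u}\sup_{r\in I}|W_V|^3dx\lesssim h^{-\frac14}\rho^{-\frac34}e(V)^{\frac32}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be a measure on $\R^k$ which gives mass at most $A$ to each ball of radius $\rho^{-1}$. Given a cube of side $O(\rho)$, choose a Schwartz function $\Theta$ with $|\Theta|\geq1$ on the cube, $|\hat\Theta|\lesssim\rho^k$, and $\hat\Theta$ supported in $B_{1/\rho}$. By Cauchy--Schwarz, $|\hat\Theta*(c\mu)|^2\lesssim\rho^kA\,|\hat\Theta|*(|c|^2\mu)$, so
\begin{equation}\label{E:sieve}
\Big\|\Theta(z)\int e^{iz\cdot\zeta}c(\zeta)\,d\mu(\zeta)\Big\|_{L^2(\R^k)}^2\lesssim\rho^kA\|c\|_{L^2(\mu)}^2.
\end{equation}

Let $\mu$ be the sum of the measures $d\lambda$ on the segments $\{\lambda\xi:\frac12\leq h|\lambda|\leq2\}$, where $\xi$ runs over a $\rho$-sparse family on one of our ellipsoids. A ball of radius $\rho^{-1}$ meets each segment in length $O(\rho^{-1})$. The segments that it meets have $\xi$ in two caps of radius $O(h/\rho)$, so there are $O((h/\rho^2)^{n-1})$ of them. Thus $\rho^nA\lesssim D$. With $k=n$, \eqref{E:sieve} gives the first part of \eqref{E:synthesis}, and its dual gives \eqref{E:analysis}.

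The same bound for $A$ holds for the segments $\lambda(-\xi_{uv},1)$ in $\R^{n+1}$. With $\Theta$ adapted to $K$, the function $H:=\Theta W_V$ therefore satisfies $\|H\|_2^2\lesssim\rho De(V)$. Its frequency in $r$ is $O(h^{-1})$, so Bernstein's inequality gives
$$
\int\sup_r|H|^s\,dx\lesssim h^{-1}\|H\|_s^s.
$$
Taking $s=2$ completes the proof of \eqref{E:synthesis}.

When $n=2$, $\hat H$ is supported within $O(\rho^{-1})$ of the cone $\{\tau^2=a(u)\zeta\cdot\zeta\}$, at height $|\tau|\approx h^{-1}$. Strichartz's inequality \cite{Str2} states that $\|e^{\pm it\sqrt{-\Delta}}f\|_{L^6(\R^{2+1})}\lesssim\|f\|_{\dot H^{1/2}}$. After a linear change of variables, we apply it on each vertical translate of the cone, and use Cauchy--Schwarz in the translation parameter. This gives $\|H\|_6\lesssim(h\rho)^{-1/2}\|H\|_2$. Since $\rho D=h$,
$$
\|H\|_3^3\leq\|H\|_2^{\frac32}\|H\|_6^{\frac32}\lesssim(h\rho)^{-\frac34}(he(V))^{\frac32}.
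$$
Bernstein's inequality with $s=3$ now gives \eqref{E:Strichartz}.
\end{proof}

For each $I$, \eqref{E:analysis} gives $\sum_ue(V(Q_u\times I))\lesssim D\|f\|_2^2$. Only $O(\rho^{-1})$ intervals $I$ contribute, so
\begin{equation}\label{E:total}
\sum_Ke(V(K))\lesssim\rho^{-1}D\|f\|_2^2.
\end{equation}
Combining these bounds with \eqref{E:synthesis}, we get $\|T_hf(\cdot,r)\|_2\lesssim D\|f\|_2$ and $\|T_h^*f\|_2\lesssim h^{-1/2}D\|f\|_2$. This is \eqref{E:L2}, and Theorem \ref{T:Local} is proved for $n\geq3$.

\section{Conclusion of the case $n=2$}\label{S:Surfaces}

Let $\theta:=h^c$, where $0<c\leq\frac1{20}$ is an absolute constant to be chosen. By \eqref{E:size}, we may assume that $h$ is as small as we like in terms of $\epsilon$ and $L$. Tile $\R^2$ by squares $\tau$ of side $\theta^{10}$, and for $K=Q_u\times I$ put
$$
e(K,\tau):=\sum_{v\in V(K):\ \xi_{uv}\in\tau}e_{uv}.
$$

\begin{lemma}\label{L:Kakeya}
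There is an absolute constant $C_1$ such that, whenever $\tau_1,\tau_2,\tau_3$ are at mutual distance at least $\theta$,
$$
\sum_K\prod_{i=1}^3e(K,\tau_i)^{\frac12}\lesssim\theta^{-C_1}h^{-\epsilon}\big(D\|f\|_2^2\big)^{\frac32}.
$$
\end{lemma}

\begin{proof}
At the cost of a factor $O(\theta^{-20})$, we restrict $u$ to a square $\Omega$ of side $\theta^{10}$. We may assume that some term is nonzero. Then there are $u_0\in\Omega$ and $\xi_i\in\tau_i$ with $a(u_0)\xi_i\cdot\xi_i=1$. A triangle inscribed in this ellipse, with sides at least $\theta$, has area $\gtrsim\theta^3$. So the vectors $z_i:=(a(u_0)\xi_i,1)$ satisfy
$$
|\det(z_1,z_2,z_3)|\gtrsim\theta^3.
$$

We now build the curves. Fix $i$ and $v$. Divide the points $u\in\Omega$ with $\xi_{uv}\in\tau_i$ into groups, according to the square of a $\rho$-grid which contains $\eta_{uv}$. In each group choose $u_*$ with $e_{u_*v}$ largest, and let $\gamma$ be the curve given by (d) for $(u_*,v)$. By (b), $\Phi(\gamma(t),v)=\Phi(u_*,v)+t$. Define
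$$
\Gamma:=\{(\gamma(t),\Phi(u_*,v)+t):|t|\leq C\theta^{10}\},\qquad w_\Gamma:=e_{u_*v}.
$$
Let $\mathcal G_i$ be the family of these curves, over all $v$ and all groups. For each $v$, the vectors $\eta_{u_*v}$ are $\rho$-sparse, so \eqref{E:analysis} gives
$$
\sum_{\Gamma\in\mathcal G_i}w_\Gamma\lesssim D\|f\|_2^2.
$$

Suppose that $u$ is in the group of $u_*$, and let $t:=\Phi(u,v)-\Phi(u_*,v)=O(\theta^{10})$. At $u$ and $\gamma(t)$, the values of $\Phi(\cdot,v)$ agree, and the values of $\nabla_y\Phi(\cdot,v)$ differ by $O(\rho)$. By (c), $|u-\gamma(t)|\lesssim\rho$. Hence any cube $K=Q_u\times I$ with $v\in V(K)$ lies within $O(\rho)$ of $\Gamma$. It follows that $e(K,\tau_i)$ is at most the total weight of the curves of $\mathcal G_i$ whose $C\rho$-neighborhoods contain $K$.

By (a) and (b), the tangent $(\dot\gamma,1)$ of each curve in $\mathcal G_i$ equals $z_i+O(\theta^5)$. Apply the linear map sending $z_1,z_2,z_3$ to the standard basis. It has norm $O(\theta^{-3})$, and its inverse has norm $O(1)$. The curves become $O(\theta^2)$-Lipschitz graphs, which we extend over the entire axes. Their $C\rho$-neighborhoods are mapped into $O(\theta^{-3}\rho)$-neighborhoods. The cubes $K$ become disjoint sets of volume $\gtrsim\rho^3$, inside a cube of side $O(\theta^{-3})$. Theorem \ref{T:Guth}, rescaled by $\theta^{-3}\rho$ and with $S\approx\rho^{-1}$, yields
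$$
\rho^3\sum_{K:\,u\in\Omega}\ \prod_{i=1}^3e(K,\tau_i)^{\frac12}\lesssim(\theta^{-3}\rho)^3\rho^{-\epsilon}\big(D\|f\|_2^2\big)^{\frac32}.
$$
Since $\rho\geq h$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{E:L3}]
Let $f=\mathbf 1_E$. For each $K$, choose $\tau_1$ to maximize $e(K,\tau)$. Then choose $\tau_2$ to maximize it among squares at distance at least $\theta$ from $\tau_1$, and $\tau_3$ to maximize it among squares at distance at least $\theta$ from both. Let $V'(K)$ consist of those $v\in V(K)$ for which the square containing $\xi_{uv}$ is at distance less than $\theta$ from $\tau_1$ or $\tau_2$. Let $V''(K):=V(K)\setminus V'(K)$.

The vectors $\xi_{uv}$ are $\rho$-sparse on an ellipse, so $\#V'(K)\lesssim\theta/\rho$. By \eqref{E:wave}, $|W_{uv}|\lesssim\rho$. Thus $|W_{V'(K)}|\lesssim\theta$, and \eqref{E:synthesis} and \eqref{E:total} give
\begin{equation}\label{E:narrow}
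\sum_K\int_{Q_u}\sup_{r\in I}|W_{V'(K)}|^3dx\lesssim\theta h^{-1}D^2|E|=\theta h^{-2\epsilon}|E|.
\end{equation}

Only $O(\theta^{-20})$ squares $\tau$ carry any energy. By the choice of $\tau_1,\tau_2,\tau_3$,
$$
e(V''(K))\lesssim\theta^{-20}e(K,\tau_3)\leq\theta^{-20}\prod_{i=1}^3e(K,\tau_i)^{\frac13}.
$$
Apply \eqref{E:Strichartz}, and then Lemma \ref{L:Kakeya} for each of the $O(\theta^{-60})$ possible triples. With $C_2:=C_1+90$,
\begin{equation}\label{E:broad}
\sum_K\int_{Q_u}\sup_{r\in I}|W_{V''(K)}|^3dx\lesssim\theta^{-C_2}h^{-\epsilon}h^{-\frac14}\rho^{-\frac34}\Big(\frac h\rho\Big)^{\frac32}|E|^{\frac32}\lesssim\theta^{-C_2}h^{\frac18-4\epsilon}|E|.
\end{equation}

Now take $c:=\frac1{16C_2}$ and $c_0:=\frac c8$. If $\epsilon\leq c_0$, the right sides of \eqref{E:narrow} and \eqref{E:broad} are both $O(h^{c/2}|E|)$. Hence $\|T_h^*\mathbf 1_E\|_3^3\lesssim h^{3c_0}|E|$. This proves \eqref{E:L3}, and with it Theorems \ref{T:Local} and \ref{T:Main}.
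\end{proof}

\begin{thebibliography}{SmSo}

\bibitem[AC]{AC} M. Anderson and J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below}, J. Differential Geom. 35 (1992).

\bibitem[BCT]{BCT} J. Bennett, A. Carbery, and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).

\bibitem[BO]{BO} R. Bishop and B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. 145 (1969).

\bibitem[Bou]{Bou} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986).

\bibitem[BG]{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).

\bibitem[DW]{DW} X. Dai and G. Wei, \emph{A comparison-estimate of Toponogov type for Ricci curvature}, Math. Ann. 303 (1995).

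\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[Gre]{Gre} P. Gressman, \emph{Uniform sublevel Radon-like inequalities}, J. Geom. Anal. 23 (2013); arXiv:1010.0661.

\bibitem[Gut]{Gut} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015).

\bibitem[Heb]{Heb} E. Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes 5, 1999.

\bibitem[LV]{LV} S. Lee and A. Vargas, \emph{On the cone multiplier in $\R^3$}, J. Funct. Anal. 263 (2012).

\bibitem[Lit]{Lit} W. Littman, \emph{$L^p$--$L^q$-estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. 23 (1973).

\bibitem[MSS]{MSS} G. Mockenhaupt, A. Seeger, and C. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates}, J. Amer. Math. Soc. 6 (1993).

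\bibitem[Obe]{Obe} D. Oberlin, \emph{Convolution with measures on hypersurfaces}, Math. Proc. Cambridge Philos. Soc. 129 (2000).

\bibitem[SSS]{SSS} A. Seeger, C. Sogge, and E. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991).

\bibitem[Smi1]{Smi1} H. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998).

\bibitem[Smi2]{Smi2} H. Smith, \emph{Spectral cluster estimates for $C^{1,1}$ metrics}, Amer. J. Math. 128 (2006).

\bibitem[SmSo]{SmSo} H. Smith and C. Sogge, \emph{On Strichartz and eigenfunction estimates for low regularity metrics}, Math. Res. Lett. 1 (1994).

\bibitem[Sog]{Sog} C. Sogge, \emph{Propagation of singularities and maximal functions in the plane}, Invent. Math. 104 (1991).

\bibitem[SS]{SS} C. Sogge and E. Stein, \emph{Averages over hypersurfaces: smoothness of generalized Radon transforms}, J. Analyse Math. 54 (1990).

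\bibitem[Ste]{Ste} E. Stein, \emph{Maximal functions: spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976).

\bibitem[Str1]{Str1} R. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. 148 (1970).

\bibitem[Str2]{Str2} R. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977).

\bibitem[Tat]{Tat} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients II}, Amer. J. Math. 123 (2001).

\end{thebibliography}
\end{document}
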